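\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\title{A uniform Enriques--Severi--Zariski lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J60, 14F17}

\begin{abstract}
Let $G$ be a reflexive sheaf on a normal projective variety $X$ of dimension at least two, in any characteristic. We show that the sections of $G$ on a general hypersurface extend uniquely to $X$ once the degree of the hypersurface reaches an explicit bound. The bound involves only the rank of $G$, its maximal slope and the degree of $X$, and no higher Chern class. In particular, homomorphisms between semistable reflexive sheaves of rank $r$ and equal slope can be computed on a general hypersurface of degree $O(r^2)$.
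\end{abstract}
\maketitle

\section{Introduction}

This paper is about extending sections of a sheaf from a hypersurface to the ambient variety.

Let $G$ be a reflexive sheaf on a normal projective variety $X$ of dimension $\geq 2$. The lemma of Enriques--Severi--Zariski ([Z], [S]) says that $H^1(X,G(-d))=0$ for $d\gg 0$. Hence the restriction map $H^0(X,G)\to H^0(D,G|_D)$ is bijective for hypersurfaces $D$ of large degree $d$. How large must $d$ be? If all smooth $D$ are allowed, the answer is unbounded already for stable bundles of rank $2$ and degree $0$ on the plane (Remark~\ref{r-general}). We show that for \emph{general} $D$ there is a bound which is independent of the higher Chern classes.

\begin{notation}\label{n1}
Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$, and $X$ is a normal projective variety over $k$ of dimension $n\geq 2$. We fix an ample and globally generated line bundle $\sO_X(1)$, with class $H$, and put $\delta=H^n$. Slopes are normalized by
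$$\mu(G)=\frac{c_1(G)\cdot H^{n-1}}{\delta\,\rk G},$$
so that $\mu(\sO_X(1))=1$. We use the same normalization on every polarized variety. Semistability means slope semistability. We put $\kappa=\mu(\omega_X)+n+1$ and
$$d_0(R,m)=\max\{3,\ R^2/2,\ 2R(m+1)\}.$$
\end{notation}

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a reflexive sheaf of rank $r$ on $X$, and let $m\geq 0$ be a real number with $\mu_{\max}(G)\leq m$. If $d\geq d_0(r\delta,m)$, then for a general $D\in|\sO_X(d)|$ the restriction map
$$H^0(X,G)\longrightarrow H^0(D,G|_D)$$
is bijective.
\end{thm}

On $\bP^2$ the conclusion can fail for $d=r(m+1)-1$, for all integers $r\geq 2$ and $m\geq 0$ (Remark~\ref{r-sharp}). So there the bound is optimal up to a factor $2$ when $r\leq 4(m+1)$.

There is also a version for complete intersections, including curves (Corollary~\ref{c-ci}), and a version for homomorphisms (Theorem~\ref{t-hom}). The latter shows that, for semistable reflexive sheaves $E$, $E'$ of equal slope and rank $\leq r$,
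$$\Hom_X(E,E')=\Hom_D(E|_D,E'|_D)$$
for general $D$ of any degree $d\geq cr^2$, where $c$ depends only on $\delta$ and $\kappa$. In these degrees simple sheaves remain simple, indecomposable sheaves remain indecomposable, and non-isomorphic sheaves remain non-isomorphic (Corollary~\ref{c-simple}).

We recall the earlier work. The Enriques--Severi--Zariski lemma is a standard ingredient in restriction theorems of Mehta--Ramanathan type ([MR2], [MR3], [P]), where it is used for $d\gg0$. In characteristic $0$, Flenner [F] proved that semistability is preserved on general hypersurfaces whose degree is bounded below in terms of $r$ and $\delta$ only. This gives a theorem like ours when $p=0$ and $\mu_{\max}(G)<0$, in which case both spaces of sections vanish. Langer ([L1], [L2]) proved effective restriction theorems in all characteristics, with bounds involving the discriminant. We know of no earlier bound for extending sections, in arbitrary rank, which is free of the higher Chern classes, even for $p=0$.

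Several of our tools come from this literature. The use of the Picard group of the generic hypersurface is from [MR2]. Differentiation along the hypersurfaces through a point is the method of Grauert--M\"ulich [GM] and Flenner, and it is combined with relative Frobenius descent in [E] and [L2]. The connection of Section~4 is analogous to the one in the Ward correspondence [W]. The main new point is Proposition~\ref{p-key}, which holds with the same bound at every stage of the Frobenius descent.

In Section~2 we collect facts on slopes and introduce the generic hypersurface $Y$ of $\bP^n$, together with its Frobenius twists $Y_q$.

In Section~3 we prove that a map from the kernel bundle on $Y_q$ to a sheaf of small rank and slope extends to the ambient trivial bundle. We use this to bound slopes on $Y$.

In Section~4 the same extension property gives a flat connection with zero $p$-curvature on $H^0(Y_q,G)$. Cartier descent then lets us increase $q$ until the classical lemma applies.

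In Section~5 we pass from $\bP^n$ to $X$ by a finite projection, and give the applications and examples.

\section{Preliminaries on slopes and generic hypersurfaces}

\subsection{Slopes}
Let $F$ denote the absolute Frobenius morphism. A torsion free sheaf $A$ on a smooth projective variety is \emph{strongly semistable} if all $F^{j*}A$ are semistable. The sequence $\mu_{\max}(F^{j*}A)/p^j$ is nondecreasing, and its limit is denoted by $L_{\max}(A)$. For $p=0$, strongly semistable means semistable and $L_{\max}=\mu_{\max}$. We use the following known results.

\begin{enumerate}
\item[(S1)] A semistable sheaf on $\bP^n$ is strongly semistable ([MR1], Theorem~2.1).
\item[(S2)] If $p>0$, then for $j\gg0$ the Harder--Narasimhan factors of $F^{j*}A$ are strongly semistable ([L1], Theorem~2.7).
\item[(S3)] A tensor product of strongly semistable sheaves is strongly semistable modulo torsion ([RR], Theorem~3.23; [L1], Theorem~6.1).
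\item[(S4)] The Harder--Narasimhan filtration commutes with extension of the ground field, and semistability is open in flat families ([HL], Sections~1.3, 1.6 and 2.3).
\item[(S5)] The pull back of a strongly semistable sheaf by a finite surjective morphism from a normal variety is semistable modulo torsion, for the pulled back polarization.
\end{enumerate}
For separable morphisms (S5) follows by Galois descent, as in [HL], Lemma~3.2.2. The general case follows because any finite cover is dominated by a separable cover composed with a power of Frobenius.

By (S2) and (S3), torsion free sheaves $A$, $B$ on a smooth projective variety satisfy
\begin{equation}\label{e-hom}
\mu_{\max}(\sHom(A,B))\leq L_{\max}(A^\vee)+L_{\max}(B).
\end{equation}
By (S4), both (S2) and (\ref{e-hom}) hold on a smooth, geometrically integral projective variety over any field.

\subsection{The generic hypersurface and its twists}
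Write $\bP=\bP^n_k$, with coordinates $x_0,\ldots,x_n$, and fix $d\geq3$. Let $x^u$ run over the monomials of degree $d$. Let $V$ be a $k$-vector space with basis $\{e_u\}$ and dual coordinates $\{a_u\}$, and let $K=k(a_u)$ be its function field.

Let $q\geq1$ be a power of $p$; if $p=0$ we only allow $q=1$. Define
$$Y_q=\Big\{\sum_u a_ux^{qu}=0\Big\}\subset\bP^n_K.$$
Then $Y=Y_1$ is the generic hypersurface of degree $d$. It is smooth and geometrically integral over $K$.

The same equation defines in $\bP\times V$ the total space of a vector bundle over $\bP$, and $Y_q$ is the generic fibre of its projection to $V$. Hence $Y_q$ is integral and regular (though not geometrically reduced if $q>1$), the morphism $Y_q\to\bP$ is flat, and
\begin{equation}\label{e-pic}
\Pic Y_q=\mathbb Z\cdot\sO(1).
\end{equation}
For a torsion free sheaf $A$ on $Y_q$ we define $\deg A\in\mathbb Z$ by $\det A=\sO(\deg A)$, and put $\mu(A)=\deg A/\rk A$. On $Y$ this agrees with Notation~\ref{n1}.

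For a reflexive sheaf $G$ on $\bP$ we denote by $G_q$ its pull back to $Y_q$, and we write $G_Y=G_1$. The sheaf $G_q$ is reflexive, and on $\bP^n_K$ there is an exact sequence
\begin{equation}\label{e-res}
0\longrightarrow G_K(-dq)\longrightarrow G_K\longrightarrow G_q\longrightarrow0.
\end{equation}

The \emph{kernel bundle} $M_q$ on $Y_q$ is defined by
\begin{equation}\label{e-ker}
0\longrightarrow M_q\longrightarrow V\otimes\sO_{Y_q}\longrightarrow\sO_{Y_q}(dq)\longrightarrow0,
\qquad e_u\mapsto x^{qu}.
\end{equation}
The syzygies of the monomials $x^u$ are generated by linear ones. Substituting $x_i^q$ for $x_i$, we see that $M_q(q)$ is globally generated.

\subsection{Derivations and descent}\label{ss-der}
A local section $v=\sum v_ue_u$ of $M_q$ gives a derivation
$$\partial_v=\sum_u v_u\,\partial/\partial a_u$$
which kills the equation of $Y_q$. So $\partial_v$ is an $\sO_{\bP}$-linear derivation of $\sO_{Y_q}$, and it acts on $G_q=G\otimes_{\sO_\bP}\sO_{Y_q}$.

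On the chart $x_0\neq0$ this can be made explicit. Let the index $0$ stand for the monomial $x_0^d$, and put $t_u=x^{qu}/x_0^{qd}$. Then $a_0=-\sum_{u\neq0}t_ua_u$, and the $a_u$ with $u\neq 0$ are coordinates relative to $\bP$. The function field of $Y_q$ is the purely transcendental extension
$$L_q=k(\bP)(a_u:u\neq0).$$
The sections $e_u-t_ue_0$, for $u\neq0$, form a basis of $M_q$. The corresponding derivations $\theta_u$ are the partial derivatives in these coordinates. In particular they commute, and $\theta_u^p=0$ if $p>0$.

Suppose $p>0$. The map $(x,a_u)\mapsto(x,a_u^p)$ defines a morphism
$$\phi:Y_q\longrightarrow Y_{pq}$$
over $\bP$. On the above chart, $\phi_*\sO_{Y_q}$ is free over $\sO_{Y_{pq}}$ with basis the monomials $\prod_{u\neq0}a_u^{i_u}$, $0\leq i_u<p$. The other charts are similar. This has three consequences.
\begin{enumerate}
\item[(D1)] The morphism $\phi$ is finite and flat, and $\phi^*$ preserves ranks and degrees. So $\mu_{\max}(A)\leq\mu_{\max}(\phi^*A)$ for torsion free $A$ on $Y_{pq}$.
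\item[(D2)] The common kernel of the $\theta_u$ on $L_q$ is $\phi^*L_{pq}$.
\item[(D3)] A section of $G_q$ killed by all $\partial_v$ is the pull back of a unique section of $G_{pq}$.
\end{enumerate}

\section{Maps from the kernel bundle}

\begin{proposition}\label{p-key}
Let $W$ be a reflexive sheaf of rank $w\geq1$ on $Y_q$ with $\mu_{\max}(W)\leq m$, where $m\geq0$. If $d\geq\max\{3,2w(m+1)\}$, then the restriction map
$$\Hom(V\otimes\sO_{Y_q},W)\longrightarrow\Hom(M_q,W)$$
is bijective.
\end{proposition}

The proof uses two lemmas. The first treats line bundles, and the second reduces the general case to line bundles.

\begin{lemma}\label{l-line}
If $j<(d-2)q$, then every map $M_q\to\sO_{Y_q}(j)$ extends to $V\otimes\sO_{Y_q}$.
\end{lemma}

\begin{proof}
By (\ref{e-ker}), the obstruction is a class $\xi\in H^1(Y_q,\sO(j-dq))$ killed by every $x^{qu}$. If $n\geq3$ this group is zero, as $Y_q$ is a hypersurface in $\bP^n_K$.

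Let $n=2$. The coboundary map embeds this group in $H^2(\bP^2_K,\sO(j-2dq))$, compatibly with multiplication by forms. By Serre duality, $\xi$ is a linear functional on the forms of degree $2dq-j-3$, and it vanishes on all multiples of the $x^{qu}$. Now
$$2dq-j-3>(d-1)q+3(q-1).$$
So every monomial $x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}$ of this degree has $\sum_i\lfloor\alpha_i/q\rfloor\geq d$, and is therefore a multiple of some $x^{qu}$. Hence $\xi=0$.
\end{proof}

\begin{lemma}\label{l-cramer}
Let $A\neq0$ be a globally generated torsion free sheaf of degree $e$ on $Y_q$. Then for some $a,b$ there is an exact sequence
$$0\longrightarrow A^{\vee\vee}\stackrel{\lambda}{\longrightarrow}\sO(e)^{\oplus a}\stackrel{\beta}{\longrightarrow}\sO(2e)^{\oplus b}.$$
\end{lemma}

\begin{proof}
Let $\rho=\rk A$, and let $s_1,\ldots,s_N$ generate $A$. Using (\ref{e-pic}), identify $\det A$ with $\sO(e)$. For a tuple $I$ of indices let $s_I$ be the wedge product of the corresponding sections. A tuple $I$ of length $\rho-1$ gives a map
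$$\lambda_I:A^{\vee\vee}\to\sO(e),\qquad s\mapsto s\wedge s_I.$$
A tuple $J=(j_1,\ldots,j_\rho)$ gives a section $s_J$ of $\sO(e)$. Cramer's rule reads
\begin{equation}\label{e-cramer}
s_J\cdot s=\sum_{i=1}^\rho(-1)^{i-1}\lambda_{J\setminus j_i}(s)\,s_{j_i}.
\end{equation}
Put $\lambda=(\lambda_I)_I$. For $z=(z_I)_I$ define
$$\beta(z)_{I,J}=s_Jz_I-\sum_{i=1}^\rho(-1)^{i-1}\lambda_I(s_{j_i})\,z_{J\setminus j_i}.$$
Applying $\lambda_I$ to (\ref{e-cramer}) gives $\beta\lambda=0$.

Consider the open set on which $A$ is locally free and $s_J$ does not vanish. There $\lambda$ is injective by (\ref{e-cramer}), and any $z\in\ker\beta$ equals $\lambda(s)$ for
$$s=s_J^{-1}\sum_i(-1)^{i-1}z_{J\setminus j_i}\,s_{j_i}.$$
As $J$ varies, these open sets cover the complement of a closed subset of codimension $\geq2$. Both $A^{\vee\vee}$ and $\ker\beta$ are reflexive, so $\lambda$ is an isomorphism between them.
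\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-key}]
Since $m<dq$, we have $\Hom(\sO(dq),W)=0$. This gives the injectivity.

Let $\psi:M_q\to W$ be nonzero, with image $Q$ of rank $\rho$. As $W$ is reflexive, $Q^{\vee\vee}\subset W$. The sheaf $Q(q)$ is globally generated, and its degree $e$ satisfies
$$e\leq\rho m+\rho q\leq w(m+1)q\leq dq/2.$$
Lemma~\ref{l-cramer} gives an exact sequence
$$0\longrightarrow Q^{\vee\vee}\stackrel{\lambda}{\longrightarrow}\sO(e-q)^{\oplus a}\stackrel{\beta}{\longrightarrow}\sO(2e-q)^{\oplus b}.$$
Since $d\geq3$, we have $e-q<(d-2)q$. So, by Lemma~\ref{l-line}, the map $\lambda\psi$ extends to a map
$$\widetilde\psi:V\otimes\sO\longrightarrow\sO(e-q)^{\oplus a}.$$
The composite $\beta\widetilde\psi$ vanishes on $M_q$, and hence factors through $\sO(dq)$. But $2e-q<dq$, so $\beta\widetilde\psi=0$. Thus $\widetilde\psi$ takes values in $Q^{\vee\vee}\subset W$, and it is the required extension of $\psi$.
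\end{proof}

To apply the proposition to $G_q$ we need to bound its slopes. For $p=0$ the next statement is a form of Flenner's theorem on $\bP^n$. We prove it in all characteristics.

\begin{proposition}\label{p-slope}
Let $G$ be a reflexive sheaf of rank $r$ on $\bP$. If $d\geq\max\{3,r^2/2\}$, then $L_{\max}(G_Y)\leq\mu_{\max}(G)$.
\end{proposition}

\begin{proof}
If $p>0$, replacing $G$ by $F^*G$ multiplies both sides by $p$, by (S1). So by (S2) we may assume that the Harder--Narasimhan factors of $G_Y$ are strongly semistable. Let $S\subset G_Y$ be the maximal destabilizing subsheaf. Then $L_{\max}(G_Y)=\mu(S)$, and it suffices to prove the following.

\medskip
\noindent{\bf Claim}. The sheaf $S$ is the pull back of a subsheaf of $G$.
\medskip

Choose a basis of the generic fibre of $G$ over $k(\bP)$. The generic fibre of $S$ is then a subspace of $L_1^r$. Let $B$ be its basis matrix in reduced echelon form. The sheaf $S$ is saturated, and flat pull back preserves saturated subsheaves here, as all our schemes are integral. So it is enough to show that $B$ has entries in $k(\bP)$.

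Suppose not. If $p>0$, the maps $\phi^*$ give a chain of fields $L_1\supset L_p\supset L_{p^2}\supset\cdots$ with intersection $k(\bP)$. Let $q$ be the largest power of $p$ such that $B$ has entries in $L_q$. If $p=0$, let $q=1$. In both cases $S$ is the pull back of a saturated subsheaf $S_q\subset G_q$, and $\theta_uB\neq0$ for some $u$; for $p>0$ this is (D2).

Put
$$W=\sHom\big(S_q,(G_q/S_q)^{\vee\vee}\big),$$
a reflexive sheaf of rank at most $r^2/4$. Consider the $\sO$-linear map
$$\psi:M_q\longrightarrow W,\qquad\psi(v)(s)=\partial_vs\bmod S_q.$$
The rows of $\theta_uB$ vanish in the pivot positions of $B$, so a nonzero row of $\theta_uB$ is not in the row space of $B$. Hence $\psi\neq0$.

The pull back of $W$ to $Y$ is $\sHom(S,(G_Y/S)^{\vee\vee})$. By (D1) and (\ref{e-hom}),
$$\mu_{\max}(W)\leq-\mu(S)+\mu_{\max}(G_Y/S)<0.$$
In particular $H^0(Y_q,W)=0$. Proposition~\ref{p-key}, with $m=0$, now gives $\Hom(M_q,W)=0$. This contradiction proves the claim and the proposition.
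\end{proof}

\section{Sections on the generic hypersurface}

\begin{proposition}\label{p-sec}
Let $G$ be a reflexive sheaf of rank $r$ on $\bP$. Suppose that $\mu_{\max}(G_Y)\leq m$, where $m\geq0$, and that $d\geq\max\{3,2r(m+1)\}$. Then the restriction map
$$H^0(\bP,G)\otimes_kK\longrightarrow H^0(Y,G_Y)$$
is bijective.
\end{proposition}

Put $\Gamma_q=H^0(Y_q,G_q)$, a finite dimensional $K$-vector space. The main step is the following lemma.

\begin{lemma}\label{l-step}
Under the hypotheses of Proposition~\ref{p-sec}, assume $p>0$. Then $\dim_K\Gamma_q\leq\dim_K\Gamma_{pq}$ for every $q$.
\end{lemma}

\begin{proof}
By (D1) we have $\mu_{\max}(G_q)\leq m$. So Proposition~\ref{p-key} applies to $G_q$ and to $G_q(-dq)$.

Let $\sigma\in\Gamma_q$. The $\sO$-linear map $M_q\to G_q$, $v\mapsto\partial_v\sigma$, extends uniquely to $V\otimes\sO$. That is, there are unique sections $\nabla_u\sigma\in\Gamma_q$ such that
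\begin{equation}\label{e-conn}
\partial_v\sigma=\sum_uv_u\nabla_u\sigma
\end{equation}
for all local sections $v$ of $M_q$. By uniqueness, the operators $\nabla_u$ are additive and satisfy
$$\nabla_u(c\sigma)=\frac{\partial c}{\partial a_u}\,\sigma+c\,\nabla_u\sigma\qquad(c\in K).$$
So they define a connection on $\Gamma_q$.

\medskip
\noindent{\bf Claim}. The operators $\nabla_u$ commute, and $\nabla_u^p=0$.
\medskip

Granting the claim, Cartier's theorem ([K], Theorem~5.1) gives
$$\Gamma_q=K\otimes_{K^p}\Gamma_q^\nabla,$$
where $\Gamma_q^\nabla$ is the common kernel of the $\nabla_u$. By (\ref{e-conn}) and (D3) we have $\Gamma_q^\nabla\subset\phi^*\Gamma_{pq}$. The map $\phi^*$ is semilinear for the $k$-isomorphism $K\to K^p$ given by $a_u\mapsto a_u^p$. Therefore
$$\dim_K\Gamma_q=\dim_{K^p}\Gamma_q^\nabla\leq\dim_K\Gamma_{pq}.$$

\medskip
\noindent{\it Proof of the claim}. We use the notation of Subsection~\ref{ss-der}. By (\ref{e-conn}),
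$$\theta_u\sigma=\nabla_u\sigma-t_u\nabla_0\sigma\qquad\text{for all }\sigma\in\Gamma_q.$$
The derivations $\theta_u$ kill all the functions $t_{u'}$. So, by induction on $l$,
\begin{equation}\label{e-iter}
\theta_{u_1}\cdots\theta_{u_l}\sigma=(\nabla_{u_1}-t_{u_1}\nabla_0)\cdots(\nabla_{u_l}-t_{u_l}\nabla_0)\,\sigma,
\end{equation}
where the right side is expanded with the $t_u$ treated as central scalars.

Fix $\sigma\in\Gamma_q$ and consider the map
$$\textstyle\bigwedge^2V\otimes\sO\longrightarrow G_q,\qquad e_u\wedge e_{u'}\mapsto[\nabla_u,\nabla_{u'}]\sigma.$$
Since the $\theta_u$ commute, (\ref{e-iter}) shows that this map kills $\bigwedge^2M_q$ on the chart $x_0\neq0$. As $G_q$ is torsion free, it kills $\bigwedge^2M_q$ everywhere. It therefore factors through
$$\textstyle(\bigwedge^2V\otimes\sO)/\bigwedge^2M_q\simeq M_q(dq).$$
By Proposition~\ref{p-key},
$$\Hom(M_q,G_q(-dq))=V^\vee\otimes_kH^0(Y_q,G_q(-dq)),$$
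and this is zero because $m<dq$. Hence the $\nabla_u$ commute.

Now (\ref{e-iter}) gives
$$0=\theta_u^p\sigma=\nabla_u^p\sigma-t_u^p\,\nabla_0^p\sigma.$$
On our chart the sections $e_u-t_u^pe_0$ generate the kernel of the surjection $V\otimes\sO\to\sO(pdq)$, $e_u\mapsto x^{pqu}$. So the map
$$V\otimes\sO\longrightarrow G_q,\qquad e_u\mapsto\nabla_u^p\sigma,$$
factors through $\sO(pdq)$. It is zero because $m<pdq$. The claim and the lemma follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-sec}]
We have $\mu_{\max}(G)\leq\mu_{\max}(G_Y)<d$, so $H^0(\bP,G(-d))=0$. By (\ref{e-res}) the map is injective. It remains to show that $h^0(Y,G_Y)\leq h^0(\bP,G)$.

Suppose $p>0$. By the classical Enriques--Severi--Zariski lemma, $H^1(\bP,G(-dq))=0$ for $q\gg0$. For such $q$, Lemma~\ref{l-step} and (\ref{e-res}) give
$$h^0(Y,G_Y)=\dim_K\Gamma_1\leq\dim_K\Gamma_q=h^0(\bP,G).$$

Suppose $p=0$. Write $G$ as the kernel of a map of vector bundles, and spread this out over a finitely generated subring $R\subset k$. By generic flatness and semicontinuity, after localizing $R$ all geometric fibres of $G$ over $\Spec R$ are reflexive of rank $r$ and have the same $h^0$ as $G$.

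Next spread out $Y$, $G_Y$ and the Harder--Narasimhan filtration of $G_Y$ over a nonempty open set $U\subset\Spec R[a_u]$. Shrinking $U$, we may assume that at every point of $U$ the hypersurface is smooth, and that the restricted sheaf has $\mu_{\max}\leq m$ (by (S4)) and the same $h^0$ as $G_Y$.

The image of $U$ in $\Spec R$ is open, so it contains a closed point $s$. Then $U$ contains the generic point of the fibre over $s$. The geometric fibre of $G$ at $s$ therefore satisfies the hypotheses of the proposition in positive characteristic. The equality of dimensions proved there gives $h^0(Y,G_Y)=h^0(\bP,G)$.
\end{proof}

\section{Main results}

\begin{notation}
Choose $n+1$ sections of $\sO_X(1)$ without common zero. They define a finite morphism $\pi:X\to\bP$ of degree $\delta$, with $\pi^*\sO_\bP(1)=\sO_X(1)$. We do not need $\pi$ to be separable. A property holds for a \emph{general} member of a family if it holds on a nonempty open subset of the parameter space. This subset may depend on the sheaves involved.
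\end{notation}

\begin{lemma}\label{l-push}
Let $G$ be a reflexive sheaf of rank $r$ on $X$. Then $\pi_*G$ is reflexive of rank $r\delta$, and
$$\mu_{\max}(\pi_*G)\leq\mu_{\max}(G),\qquad\mu_{\max}((\pi_*G)^\vee)\leq\kappa-\mu_{\min}(G).$$
\end{lemma}

\begin{proof}
The sheaf $\pi_*G$ is torsion free and satisfies Serre's condition $S_2$, so it is reflexive. Let $A$ be its maximal destabilizing subsheaf. By (S1) and (S5), $\pi^*A$ modulo torsion is semistable, and its slope is $\mu(A)$. By adjunction it has a nonzero map to $G$. This gives the first inequality.

By duality for the finite morphism $\pi$,
$$(\pi_*G)^\vee\simeq\pi_*\sHom(G,\omega_X(n+1)).$$
So the second inequality follows from the first.
\end{proof}

\begin{lemma}\label{l-open}
Let $G$ be a coherent sheaf on $X$. Suppose that $f_i\in H^0(X,\sO_X(d_i))$, $1\leq i\leq c$, form a $G$-regular sequence with zero scheme $Z$, and that $H^0(X,G)\to H^0(Z,G|_Z)$ is bijective. Then the restriction map is bijective for a general choice of sections of these degrees.
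\end{lemma}

\begin{proof}
Let $T=\prod_iH^0(X,\sO_X(d_i))$. By the local criterion of flatness, the family of restrictions of $G$ is flat over a neighbourhood of the given point of $T$. On a smaller neighbourhood its cohomology is computed, compatibly with base change, by a complex $C^0\to C^1\to\cdots$ of vector bundles. The map $H^0(X,G)\otimes\sO_T\to C^0$ is injective on the fibre at the given point, hence on nearby fibres. At nearby points $h^0$ of the restriction is at most $h^0(X,G)$, by semicontinuity. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{l-push} and Proposition~\ref{p-slope},
$$\mu_{\max}((\pi_*G)_Y)\leq m.$$
So Proposition~\ref{p-sec} applies to $\pi_*G$. By semicontinuity, and since $H^0(X,G(-d))=0$, the map
$$H^0(\bP,\pi_*G)\longrightarrow H^0(Z,(\pi_*G)|_Z)$$
is bijective for a general hypersurface $Z\subset\bP$ of degree $d$. As $\pi$ is finite, this is the restriction map of $G$ to the divisor $\pi^*Z\in|\sO_X(d)|$. The theorem now follows from Lemma~\ref{l-open}.
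\end{proof}

\begin{cor}\label{c-ci}
Let $G$, $r$ and $m$ be as in Theorem~\ref{main}, and let $1\leq c\leq n-1$. Suppose that
$$d_i\geq d_0(r\delta d_1\cdots d_{i-1},m)\qquad\text{for }1\leq i\leq c.$$
Then $H^0(X,G)\to H^0(Z,G|_Z)$ is bijective for a general complete intersection $Z\subset X$ of type $(d_1,\ldots,d_c)$.
\end{cor}

\begin{proof}
Put $G^{(0)}=\pi_*G$. Suppose that $G^{(i-1)}$ is a reflexive sheaf on $\bP^{n-i+1}$ of rank $r\delta d_1\cdots d_{i-1}$, with $\mu_{\max}\leq m$. Let $Z_i\subset\bP^{n-i+1}$ be a general hypersurface of degree $d_i$. By Theorem~\ref{main}, restriction of $G^{(i-1)}$ to $Z_i$ is bijective on sections.

The restricted sheaf is reflexive ([HL], Corollary~1.1.14), and it has $\mu_{\max}\leq m$ by Proposition~\ref{p-slope} and (S4). If $i<c$, let $G^{(i)}$ be its direct image under a finite linear projection $Z_i\to\bP^{n-i}$. By Lemma~\ref{l-push} the construction can be continued.

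All the projections are linear, so the equations of the $Z_i$ give sections $f_i\in H^0(X,\sO_X(d_i))$. The sheaf $G^{(i)}$ is the direct image of $G/(f_1,\ldots,f_i)G$. Since each $G^{(i)}$ is torsion free, the $f_i$ form a $G$-regular sequence. Now apply Lemma~\ref{l-open}.
\end{proof}

For sheaves of homomorphisms we can apply Proposition~\ref{p-slope} to the two factors separately. This keeps the bound quadratic in the rank.

\begin{thm}\label{t-hom}
Let $E$ and $E'$ be reflexive sheaves of rank $\leq r$ on $X$. Let $m\geq0$ satisfy $m\geq\mu_{\max}(E')-\mu_{\min}(E)+\kappa$, and let
$$d\geq\max\{3,\ r^2\delta^2/2,\ 2r^2\delta(m+1)\}.$$
Then for a general $D\in|\sO_X(d)|$ the map
$$\Hom_X(E,E')\longrightarrow\Hom_D(E|_D,E'|_D)$$
is bijective.
\end{thm}

\begin{proof}
The sheaf $G=\sHom(E,E')$ is reflexive. Its direct image $\pi_*G$ has rank $\leq r^2\delta$ and is a subsheaf of $\sHom(\pi_*E,\pi_*E')$. By (\ref{e-hom}), Proposition~\ref{p-slope} and Lemma~\ref{l-push},
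\begin{align*}
\mu_{\max}((\pi_*G)_Y)&\leq L_{\max}((\pi_*E)^\vee_Y)+L_{\max}((\pi_*E')_Y)\\
&\leq\kappa-\mu_{\min}(E)+\mu_{\max}(E')\leq m.
\end{align*}
So Proposition~\ref{p-sec} applies to $\pi_*G$. As in the proof of Theorem~\ref{main}, $H^0(X,G)\to H^0(D,G|_D)$ is bijective for general $D$.

A general $D$ contains no associated point of ${\mathcal E}xt^1(E,E')$. Applying $\sHom(E,-)$ to
$$0\longrightarrow E'(-d)\longrightarrow E'\longrightarrow E'|_D\longrightarrow0$$
then gives $G|_D\simeq\sHom(E|_D,E'|_D)$, which completes the proof.
\end{proof}

\begin{cor}\label{c-simple}
Let $E$ and $E'$ be semistable reflexive sheaves on $X$ of the same slope and of rank $\leq r$. Let $d$ satisfy the bound of Theorem~\ref{t-hom} with $m=\max\{\kappa,0\}$. Then for a general $D\in|\sO_X(d)|$:
\begin{enumerate}
\item $E|_D$ is simple (resp.\ indecomposable) if and only if $E$ is;
\item $E|_D\simeq E'|_D$ if and only if $E\simeq E'$;
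\item a surjection $E\to E'$ splits on $D$ if and only if it splits on $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{t-hom} to the four ordered pairs formed from $E$ and $E'$. Restriction respects composition. So $\End E\simeq\End(E|_D)$ as algebras, which gives (1). Also a map has an inverse, or a right inverse, on $D$ exactly when it has one on $X$. This gives (2) and (3).
\end{proof}

\begin{remark}
Suppose that $p>0$, that $X$ is smooth, and that $E$ and $E'$ in Corollary~\ref{c-simple} are strongly semistable. Then one degree $d$ works for all the pairs $(F^{j*}E,F^{j*}E')$, although their discriminants are multiplied by $p^{2j}$. If $k$ is uncountable, a very general $D$ of this degree works for all $j$ at once.
\end{remark}

\begin{remark}\label{r-sharp}
The dependence on $r$ and $m$ in Theorem~\ref{main} is necessary. Let $r\geq2$ and $m\geq0$ be integers, put $d=r(m+1)-1$, and let $\ell\subset\bP^2$ be the line $x_2=0$. The monomials
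$$x_0^{i(m+1)}x_1^{(r-1-i)(m+1)},\qquad0\leq i<r,$$
define a surjection $\sO(m)^{\oplus r}\to\sO_\ell(d)$, which is also surjective on global sections. Its kernel $G$ is a vector bundle of rank $r$ with $\mu_{\max}(G)\leq m$.

Let $D=\{f=0\}$ be any curve of degree $d$ not containing $\ell$. Choose $s\in H^0(\sO(m)^{\oplus r})$ mapping to $f|_\ell$. The exact sequence
$$0\longrightarrow G|_D\longrightarrow\sO_D(m)^{\oplus r}\longrightarrow\sO_{\ell\cap D}(d)\longrightarrow0$$
shows that $s|_D$ is a section of $G|_D$. Since $m<d$, its only extension to a section of $\sO(m)^{\oplus r}$ is $s$, and $s$ is not a section of $G$.
\end{remark}

\begin{remark}\label{r-general}
The word ``general'' cannot be replaced by ``smooth''. Let $D\subset\bP^2$ be a smooth curve of any degree $d\geq2$, and let $Z\subset D$ be a large finite set. The Serre construction gives a vector bundle $G$ with
$$0\longrightarrow\sO(-1)\longrightarrow G\longrightarrow{\mathcal I}_Z(1)\longrightarrow0.$$
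It has degree $0$ and no sections, so it is stable. On the other hand $G|_D$ maps onto $\sO_D(1)(-Z)$ with kernel $\sO_D(-1)(Z)$. This kernel has nonzero sections once $Z$ is large.
\end{remark}

\begin{remark}
The term $R^2/2$ in $d_0(R,m)$ enters only through Proposition~\ref{p-slope}, and we do not claim that it is needed. Remark~\ref{r-sharp} leads to the following question. Let $G$ be a vector bundle on $\bP^2$ such that $\deg A+\rk A<d$ for every subsheaf $A\subset G$, where $d\geq3$. Does every section of $G$ on a general curve of degree $d$ extend to $\bP^2$?
\end{remark}

\end{document}
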